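\documentclass{amsart}
\usepackage{amssymb}

\def\L{\mathcal{L}}
\def\J{\mathcal{J}}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generators for dimension modules of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E05, 46L80}
\keywords{dimension group, interval map, piecewise monotonic, transfer map, constant slope}

\begin{abstract}
A short proof is given of Shultz's theorem identifying a finite set of generators for the dimension module of a piecewise monotonic map. When a point $x$ is replaced by the class of the interval $[0,x]$, each branch of the map becomes affine with slope $\pm t$, and the theorem reduces to the vanishing of the intercepts modulo the proposed generators. The same equation gives all relations in the module. Short computations follow for unimodal, multimodal, and interval exchange maps.
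\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main structure theorem for the dimension group $DG(\tau)$ of a piecewise monotonic map $\tau$ of the unit interval.

Krieger \cite{Kr} used dimension groups as invariants of shifts of finite type, and Boyle, Fiebig, and Fiebig \cite{BFF} constructed them for local homeomorphisms of zero dimensional spaces. Shultz \cite{Shu} carried the construction over to interval maps. If $\tau$ is eventually surjective, the transfer map makes $DG(\tau)$ a module over $\Lambda=\Z[t,t^{-1}]$. Shultz's theorem \cite[Thm.~6.2]{Shu} says that this module is generated by the intervals of monotonicity, subdivided at one critical value, and the intervals spanned by the jumps of $\tau$. The surjective case is quoted in \cite[Thm.~2.12]{ShuII} and \cite[Thm.~8.1]{DS}. We know of no proof other than the original one.

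That proof works with pairs of points, which are called equivalent if the interval between them lies in the submodule in question. One checks transitivity by cases, transports the relation along each branch, links the critical values, and then argues separately that one equivalence class is forward invariant and backward invariant. We work instead with a function of a single point, the class $u(x)$ of $[0,x]$. On the $i$-th branch it satisfies
\[
u(\tau_i x)=\pm t\,u(x)+b_i .
\]
Modulo Shultz's generators every intercept $b_i$ is zero, so the zero set of $u$ is invariant in both directions at once. The equivalence relation, the case analysis, and the two invariance arguments are all replaced by this equation. We retain from \cite{Shu} the formula for the transfer of an interval, the use of jumps to pass between branches, and the final appeal to the minimality of the generalized orbit.

The change of variable has well known antecedents. Parry \cite{Pa} conjugated interval maps to maps of constant slope by means of the distribution function of a scaled measure, cf.\ \cite[\S3]{ShuII}, and $u$ is such a distribution function with values in $DG(\tau)$. The kneading coordinate of Milnor and Thurston \cite{MT} satisfies an affine recursion in a formal variable. Rugh \cite{Ru} studies the transfer map through a basis of step functions with one jump, and describes linear functionals by their values on that basis, as we do in Lemma \ref{basis} and Proposition \ref{universal}. For related homological treatments of kneading determinants, see \cite{AR,Ol}.

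The paper is arranged as follows. Section 2 contains the definitions and two elementary lemmas, and Section 3 proves the theorem (Theorem \ref{main}). No result of \cite{Shu} is assumed. Sections 4--6 are not needed for the theorem. They show that the affine equation also gives the relations in $DG(\tau)$, and use this to recover three computations from \cite{Shu}. The original proofs of these rest on seven lemmas in \cite[\S\S7, 10, 11]{Shu}, most of which track discontinuities under the transfer map; here each takes one or two paragraphs. We do not revisit the results of \cite{Shu} on simplicity, Markov maps, or C*-algebras.

\section{Piecewise monotonic maps and dimension groups}

We begin with the definitions from \cite{Shu}. Let $I=[0,1]$, and let $C$ be a set of points $0=a_0<a_1<\cdots<a_n=1$. Throughout, $\tau:I\to I$ is \emph{piecewise monotonic with partition $C$}. This means that on each $(a_{i-1},a_i)$ it agrees with a continuous, strictly monotonic map $\tau_i:[a_{i-1},a_i]\to I$. Put $\eps_i=1$ if the branch $\tau_i$ increases, and $\eps_i=-1$ if it decreases. The points $\tau_i(a_{i-1})$ and $\tau_i(a_i)$ are the \emph{critical values}. The intervals of the partition need not be maximal, so our results also cover the groups denoted $DG(\tau,C)$ in \cite{Shu}.

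\begin{definition}
A set $A\subset I$ is \emph{saturated} if
\[
x\in A\iff \tau_i x\in A\qquad(1\le i\le n,\ x\in[a_{i-1},a_i]).
\]
The \emph{generalized orbit} $I_1$ is the smallest saturated set containing $C$. We write $K_i=I_1\cap[a_{i-1},a_i]$ and $I_0=I\setminus I_1$.
\end{definition}

Since $I_1$ is countable, $I_0$ is dense. Form an ordered set $X$ from $I$ by doubling each point of $I_1\cap(0,1)$, and give it the order topology. Let $x^-$ and $x^+$ be the least and greatest points of $X$ over $x\in I$. For $c<d$ in $I_1$, both $I(c,d)$ and $I(d,c)$ denote the clopen order interval $[c^+,d^-]$, and $I(c,c)$ is empty.

As $I_1$ is saturated, each branch $\tau_i$ lifts to a monotonic bijection, hence a homeomorphism, from $I(a_{i-1},a_i)$ onto $I(\tau_ia_{i-1},\tau_ia_i)$. Together these lifts form a map $\sigma:X\to X$. Its \emph{transfer map} acts on $C(X,\Z)$ by
\[
(\L f)(y)=\sum_{\sigma z=y}f(z).
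\]

\begin{definition}
The group $DG(\tau)$ is the quotient of $C(X,\Z)$ by $\bigcup_k\ker\L^k$, and $t$ is its endomorphism $[f]\mapsto[\L f]$. The map $\tau$ is \emph{eventually surjective} if $\tau^{k+1}(I_0)=\tau^k(I_0)$ for some $k\ge0$.
\end{definition}

For continuous maps \cite{Shu} also uses the condition $\tau^{k+1}(I)=\tau^k(I)$, which gives the one above on intersecting with $I_0$. The order on $DG(\tau)$ will play no part. We regard $I(c,d)$ as an element of $DG(\tau)$ by taking the class of its characteristic function.

For $x\in I_1$, let $h_x$ be the characteristic function of $I(0,x)$, so that $h_0=0$ and $h_1=1$. If $x,y\in K_i$, then $\sigma$ carries $I(y,x)$ bijectively onto $I(\tau_iy,\tau_ix)$. Therefore
\begin{equation}\label{transfer}
\L(h_x-h_y)=\eps_i\,(h_{\tau_ix}-h_{\tau_iy})\qquad(x,y\in K_i).
\end{equation}

\begin{lemma}\label{basis}
The functions $h_x$ with $x\in I_1\setminus\{0\}$ form a $\Z$-basis of $C(X,\Z)$.
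\end{lemma}

\begin{proof}
Let $f\in C(X,\Z)$. Each $x\in I$ has a neighborhood over which $f$ equals $f(x^-)$ to the left of $x$ and $f(x^+)$ to the right. By compactness of $I$, only finitely many of the jumps $m_x=f(x^-)-f(x^+)$ are nonzero, and these occur in $I_1\cap(0,1)$. The function $f-\sum m_xh_x$ has no jumps, so it comes from a locally constant function on $I$ and is a multiple of $h_1$. The coefficients are unique, since they are the jumps of $f$ and its value at $1$.
\end{proof}

The next lemma is needed only to define the module structure.

\begin{lemma}\label{invertible}
If $\tau$ is eventually surjective, then $t$ is bijective, and so $DG(\tau)$ is a module over $\Lambda=\Z[t,t^{-1}]$.
\end{lemma}

\begin{proof}
Injectivity is immediate from the definition. The range of $\L^m$ is an ideal of the ring $C(X,\Z)$, because $g\,\L^mf=\L^m((g\circ\sigma^m)f)$, and its members vanish off $\sigma^mX$. Cover $X$ by finitely many clopen sets on which $\sigma^m$ is injective. The ideal contains the characteristic functions of their images, and hence that of the union $\sigma^mX$ (use $\chi_{A\cup B}=\chi_A+\chi_B-\chi_A\chi_B$). So it is generated by $\chi_{\sigma^mX}$.

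By Lemma \ref{basis}, this function is determined by its restriction to $I_0$, which is $\chi_{\tau^m(I_0)}$. Thus $\L^k$ and $\L^{k+1}$ have the same range for some $k$. Given $f$, we can then solve $\L^kf=\L^{k+1}g$, and $[f]=t[g]$.
\end{proof}

\section{Generators of the dimension module}

For $x\in I_1$, put $u(x)=[h_x]$, so that $I(c,d)=\pm(u(d)-u(c))$. Equation \eqref{transfer} says that $u(\tau_ix)-\eps_it\,u(x)$ is the same for all $x\in K_i$. Calling this element $b_i$, we have
\begin{equation}\label{affine}
u(\tau_ix)=\eps_i\,t\,u(x)+b_i\qquad(x\in K_i).
\end{equation}

\begin{theorem}[{Shultz \cite[Thm.~6.2]{Shu}}]\label{main}
Suppose that $\tau$ is eventually surjective, and choose any critical value $M$. Let $\J_1$ consist of the intervals $I(c,d)$ joining consecutive points of $C\cup\{M\}$, and let
\[
\J_2=\{\,I(\tau_ia_i,\tau_{i+1}a_i)\mid 1\le i\le n-1\,\}.
\]
Then $\J_1\cup\J_2$ generates the $\Lambda$-module $DG(\tau)$.
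\end{theorem}

\begin{proof}
Work modulo the submodule generated by $\J_1\cup\J_2$. Adding up intervals in $\J_1$ gives $u\equiv0$ on $C\cup\{M\}$. So by \eqref{affine}, $b_i\equiv u(\tau_ia)$ for both endpoints $a$ of $K_i$. Hence $\J_2$ gives $b_i\equiv b_{i+1}$, and the common value of the $b_i$ is $u(M)\equiv0$. Now \eqref{affine} reads
\[
u(\tau_ix)\equiv\pm t\,u(x).
\]
Since $t$ is invertible, $\{x\in I_1\mid u(x)\equiv0\}$ is saturated. It contains $C$, so it is all of $I_1$. The elements $u(x)$ span $DG(\tau)$ by Lemma \ref{basis}, so the quotient is zero.
\end{proof}

\begin{remark}
The same proof applies to any subgroup $H\supset\J_1\cup\J_2$ such that $g\in H\iff tg\in H$. It shows that $H=DG(\tau)$ whether or not $\tau$ is eventually surjective.
\end{remark}

\begin{corollary}[{\cite[Cor.~6.3]{Shu}}]\label{continuous}
For a continuous surjective map $\tau$, the intervals $I(a_{i-1},a_i)$, $1\le i\le n$, generate the module $DG(\tau)$.
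\end{corollary}

\begin{proof}
The intervals in $\J_2$ are empty. The minimum of $\tau$ is attained on $C$, so we may take $M=0$.
\end{proof}

\section{Relations in the dimension module}

In this section we show that \eqref{affine} and $u(0)=0$ account for all relations in $DG(\tau)$, and that only the forward orbit of $C$ matters. The \emph{forward orbit} of a set is the smallest set containing it and closed under every branch $\tau_i$, where defined. Let $P$ be the forward orbit of $C$.

\begin{definition}
An \emph{affine model} of $\tau$ in a $\Lambda$-module $N$ consists of a function $F:P\to N$ and elements $\beta_1,\ldots,\beta_n\in N$ such that $F(0)=0$ and
\begin{equation}\label{model}
F(\tau_ix)=\eps_i\,t\,F(x)+\beta_i\qquad(x\in P\cap K_i).
\end{equation}
\end{definition}

\begin{proposition}\label{universal}
Let $\tau$ be eventually surjective. The formulas $F=\phi\circ u|_P$ and $\beta_i=\phi(b_i)$ give a bijection from module homomorphisms $\phi:DG(\tau)\to N$ onto affine models in $N$.
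\end{proposition}

\begin{proof}
Each homomorphism gives a model, by \eqref{affine}. Conversely, fix a model. The points $x$ with $\tau^kx\in P$ for some $k\ge0$ form a saturated set containing $C$, so they include all of $I_1$. A point $x\in I_1\setminus P$ lies in just one $K_i$, and there \eqref{model} is equivalent to
\[
F(x)=\eps_i\,t^{-1}(F(\tau x)-\beta_i).
\]
By induction on the least such $k$, $F$ has exactly one extension to $I_1$ satisfying \eqref{model} on every $K_i$. Hence at most one $\phi$ gives this model.

To construct it, use Lemma \ref{basis} to define an additive map $\psi:C(X,\Z)\to N$ by $\psi(h_x)=F(x)$. By \eqref{transfer} and \eqref{model}, $\psi\L=t\psi$ on the differences $h_x-h_y$ with $x,y$ in a common $K_i$, and these span $C(X,\Z)$. Since $t$ is invertible on $N$, $\psi$ vanishes on each $\ker\L^k$, and it induces the required $\phi$.
\end{proof}

In particular, let $x_1,\ldots,x_r\in P$. Then $u(x_1),\ldots,u(x_r)$ form a basis of $DG(\tau)$ if, in every $N$, each choice of $F(x_1),\ldots,F(x_r)$ extends to exactly one affine model.

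\section{Multimodal and unimodal maps}

Along an infinite orbit, \eqref{model} merely defines one value of $F$ after another. For continuous maps with infinite disjoint critical orbits, this leaves only a few equations to solve.

\begin{proposition}[{\cite[Prop.~10.6]{Shu}}]
Let $\tau$ be continuous and surjective, and suppose that neither $\tau(0)$ nor $\tau(1)$ is an endpoint of $I$. If the points $\tau^ka_i$ with $k\ge0$ and $0<i<n$ are all distinct, then $DG(\tau)$ is the free $\Lambda$-module on $I(a_0,a_1),\ldots,I(a_{n-2},a_{n-1})$.
\end{proposition}

\begin{proof}
The values $0$ and $1$ are attained at interior points of $C$, so $P$ is the disjoint union of the orbits of $a_1,\ldots,a_{n-1}$. Say $0=\tau a_p$. Prescribe $F(a_1),\ldots,F(a_{n-1})$. Agreement of the two equations \eqref{model} at each $a_i$, and the condition $F(0)=0$, amount to
\[
\beta_{i+1}-\beta_i=(\eps_i-\eps_{i+1})\,t\,F(a_i)\quad(0<i<n),
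\qquad \beta_p=-\eps_p\,t\,F(a_p).
\]
These have a unique solution $\beta_1,\ldots,\beta_n$, and \eqref{model} then defines $F$ along the orbits. So $u(a_1),\ldots,u(a_{n-1})$ form a basis, and hence so do the differences $u(a_i)-u(a_{i-1})$ for $0<i<n$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Thm.~9.1]{Shu}}]\label{unimodal}
Let $\tau$ be continuous and surjective with partition $\{0,c,1\}$, increasing on $[0,c]$ and decreasing on $[c,1]$. Then $I(0,1)$ generates $DG(\tau)$. If the orbit of $c$ is infinite, then $DG(\tau)\cong\Lambda$.
\end{proposition}

\begin{proof}
Since $\tau c=1$, the equations at $c$ are $\beta_1=F(1)-tF(c)$ and $\beta_2=F(1)+tF(c)$. Some endpoint maps to $0$, and the equation there becomes
\[
F(c)=t^{-1}F(1)\ \text{ if }\tau0=0,\qquad
F(c)=(1-t^{-1})F(1)\ \text{ if }\tau1=0.
\]
Taking $F=u$ and using Corollary \ref{continuous}, we see that $u(1)=I(0,1)$ generates. The set $P$ consists of $0$ and the orbit of $c$. If that orbit is infinite, each remaining equation defines $F$ at a new point. Thus $F(1)$ can be chosen freely and determines the model.
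\end{proof}

\begin{example}
In Proposition \ref{unimodal}, suppose that $c\mapsto1\mapsto0\mapsto p\mapsto p$ with $c<p<1$, as for the restricted tent map of slope $\sqrt2$. With $e=F(1)$ we find $\beta_2=te$ and $F(p)=\beta_1=(2-t)e$. The only equation left is the one at $p$, which reduces to $(t^2-2)e=0$. So $DG(\tau)\cong\Lambda/(t^2-2)$, in agreement with \cite[Ex.~9.3]{Shu}.
\end{example}

\section{Interval exchange maps}

Finally, suppose that $\tau$ is \emph{essentially bijective}, so that the images of its branches cover $I$ and have disjoint interiors. Interval exchange maps are of this kind. The critical values then form a set $D$ of points $0=d_0<d_1<\cdots<d_n=1$.

\begin{proposition}[{\cite[Prop.~11.7]{Shu}}]
If $\tau$ is essentially bijective and the forward orbit of $D$ contains none of $a_1,\ldots,a_{n-1}$, then $DG(\tau)\cong\Lambda^{n-1}\oplus\Lambda/(t-1)$.
\end{proposition}

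\begin{proof}
The map $\tau$ is a bijection from $I\setminus C$ onto $I\setminus D$, and $0,1\in D$. By the hypothesis and induction, the orbits of $d_1,\ldots,d_{n-1}$ therefore avoid $C$ and never return to $D$. By injectivity they are infinite and disjoint, so the equations along them impose no condition.

If $\tau_i$ has image $[d_{j-1},d_j]$, then the equations at the two endpoints of $K_i$ determine $\beta_i$ and require
\[
F(d_j)-F(d_{j-1})=t\,(F(a_i)-F(a_{i-1})).
\]
For $j<n$ these equations define $F(d_1),\ldots,F(d_{n-1})$ in terms of $F|_C$. The one for $j=n$ may be replaced by the sum of all $n$, which is $F(1)=tF(1)$. So a model in $N$ amounts to arbitrary elements $F(a_1),\ldots,F(a_{n-1})$ together with an element $F(1)$ fixed by $t$. By Proposition \ref{universal}, $DG(\tau)$ is the module with generators $u(a_1),\ldots,u(a_n)$ and the single relation $(t-1)u(a_n)=0$.
\end{proof}

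\begin{thebibliography}{99}

\bibitem{AR} J.~F. Alves and J. Sousa Ramos, \emph{Kneading theory: a functorial approach}, Comm. Math. Phys. \textbf{204} (1999), 89--114.

\bibitem{BFF} M. Boyle, D. Fiebig, and U.-R. Fiebig, \emph{A dimension group for local homeomorphisms and endomorphisms of onesided shifts of finite type}, J. Reine Angew. Math. \textbf{487} (1997), 27--59.

\bibitem{DS} V. Deaconu and F. Shultz, \emph{C*-algebras associated with interval maps}, arXiv:math/0405469.

\bibitem{Kr} W. Krieger, \emph{On dimension functions and topological Markov chains}, Invent. Math. \textbf{56} (1980), 239--250.

\bibitem{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, Dynamical Systems, Lecture Notes in Math. \textbf{1342}, Springer, 1988, 465--563.

\bibitem{Ol} H.~M. Oliveira, \emph{Homological reduction and entropy of discontinuous interval maps}, arXiv:2611.03287.

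\bibitem{Pa} W. Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. \textbf{122} (1966), 368--378.

\bibitem{Ru} H.~H. Rugh, \emph{The Milnor--Thurston determinant and the Ruelle transfer operator}, arXiv:1501.00294.

\bibitem{Shu} F. Shultz, \emph{Dimension groups for interval maps}, New York J. Math. \textbf{11} (2005), 477--517. Numbering follows arXiv:math/0405466.

\bibitem{ShuII} F. Shultz, \emph{Dimension groups for interval maps II: the transitive case}, arXiv:math/0405467.

\end{thebibliography}

\end{document}
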